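\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{introthm}{}
\newcommand{\Om}{\Omega^+}
\newcommand{\diam}{\operatorname{diam}}

\title{The compact heart of a real tree as the attractor of $d$ similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To the automorphism $1\mapsto12,\ 2\mapsto3,\ \dots,\ d\mapsto1$ of a free group, Jullian attached a tree substitution, and proved that its limit is isometric to the compact heart of the repelling tree. We give a short proof, for all $d\ge3$. The return words to the letter $1$ provide $d$ maps which act both on the subshift and, as contracting similarities, on the repelling tree. The two trees to be compared are both the attractor of these maps. The same maps yield Jullian's theorems on partitions into cylinders and on measurable conjugacy.
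\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A primitive substitution generates a minimal, uniquely ergodic subshift \cite{Que}, and one would like to see this subshift as an exchange of pieces of a geometric object. Rauzy fractals \cite{Rau} are the classical answer for Pisot substitutions. For an invertible substitution there is another one. Using train tracks \cite{BH}, Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL} obtain a real tree on which the free group acts by isometries and the automorphism by a homothety. A map $Q$, due to Levitt and Lustig \cite{LL}, sends the subshift into the completion of this tree. Its image is closely related to the limit set and the compact heart of \cite{CHL}.

For one family of substitutions, Y.~Jullian \cite{Jul} constructed this image by iterating a tree substitution. His proof classifies the bispecial factors, determines by induction the order in which branch points appear, builds a coding map from prefix-suffix expansions, and then compares that map with $Q$. T.~Coulbois \cite{Cou} showed that the limit set of a fully irreducible automorphism is a graph-directed set over the prefix-suffix automaton, and computed its dimension. T.~Coulbois and M.~Minervino \cite{CM} constructed tree substitutions for all primitive substitutions that are parageometric fully irreducible automorphisms. Their construction starts from the theory of the compact heart and glues tiles along singular words. These two papers are much more general than the present one, and the idea of transporting self-similarity through $Q$ is found in both.

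We prove Jullian's theorems again, using none of the results of these three papers. The simplification comes from inducing on the letter $1$ instead of undoing the substitution one step at a time. The words that begin with $1$ form a copy of the whole subshift. The automaton can therefore be replaced by an ordinary iterated function system, and one relation between its maps reproduces the tree substitution. There are no singular words or frequencies to compute, and no bispecial factors to list. The tools are classical: return words \cite{Dur}, gates \cite{BH} and attractors \cite{Hut}. Apart from standard facts on primitive substitutions, we quote only the existence of attractors and the defining properties of the repelling tree and of $Q$.

Section \ref{s:words} introduces the $d$ maps, and Section \ref{s:trees} recalls the tree substitution. The main theorem is proved in Section \ref{s:heart}. Section \ref{s:cyl} derives the results on partitions and the conjugacy.

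\subsection*{Statement of results}

Fix $d\ge3$ and $A=\{1,\dots,d\}$. Let $\sigma$ be the primitive substitution
\[
\sigma(1)=12,\qquad \sigma(a)=a+1\quad(2\le a\le d-1),\qquad \sigma(d)=1 .
\]
Let $\omega=\lim\sigma^n(1)$, let $\Om$ be the closure of its orbit under the shift $S$, and let $\mu$ be the invariant probability measure. For a factor $w$ of $\omega$, put
\[
P_w=\{V\in\Om : wV\in\Om\},\qquad C_w=wP_w,\qquad \mathscr P_m=\{P_w:|w|=m\}.
\]
Write $P_w\sim P_{w'}$ when $\mu(P_w)=\mu(P_{w'})$.

Jullian's tree substitution produces finite metric trees $T_0\subset T_1\subset\cdots$, a limit $T_\tau$, and a coding $f_Q:\Om\to T_\tau$. Their definitions are recalled in Section \ref{s:trees}. The main result is the following.

\begin{introthm}[Theorem \ref{t:main}]
The map $f_Q$ is well defined and onto, and $f_Q(V)\mapsto Q(V)$ is an isometric bijection from $T_\tau$ to $Q(\Om)$.
\end{introthm}

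Each edge of $T_n$ spans a tile of $T_\tau$. The tree $T_n$ \textbf{determines} $\mathscr P_m$ if $P\mapsto f_Q(P)$ is a bijection from $\mathscr P_m$ to the set of these tiles.

\begin{introthm}[Theorems \ref{t:part} and \ref{t:det}]
The tree $T_n$ determines $\mathscr P_{m_n}$, where $m_n=1$ for $n\le0$ and $m_n=|\sigma^{n-1}(1)|+m_{n-d+1}$ for $n\ge1$. For $m\ge2$, some $T_n$ determines $\mathscr P_m$ if and only if $\#(\mathscr P_m/{\sim})=2d-2$.
\end{introthm}

\begin{introthm}[Theorem \ref{t:conj}]
The map $f_Q$ is a measurable conjugacy from $(\Om,S,\mu)$ to a system of $d$ partial isometries of $T_\tau$, with its normalized Hausdorff measure.
\end{introthm}

These are Theorems 4.8, 3.29, 3.34 and 3.38 of the arXiv version of \cite{Jul}.

\section{Combinatorics of words}\label{s:words}

Letters are added modulo $d$. We view $A^*$ inside the free group $F$ on $A$, whose identity is $\epsilon$, and $\Om$ inside its boundary $\partial F$. The substitution $\sigma$ is an automorphism of $F$, with
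\[
\sigma^{-1}(2)=d^{-1}1,\qquad \sigma^{-1}(a)=a-1\quad(a\ne2).
\]
In particular it is a homeomorphism of $\partial F$. By minimality $S$ is onto, so $\Om=\bigcup_aP_a$.

\subsection{Return words}

The word $\sigma(a)$ ends in $a+1$, and in $\omega$ every $2$ is preceded by $1$. The words
\[
\sigma^{d-1}(2)=1,\quad \sigma^{d-1}(3)=12,\quad\dots,\quad\sigma^{d-1}(d)=12\cdots(d-1),\quad \sigma^{d-1}(1)=12\cdots d
\]
begin with $1$ and contain no other $1$. They are the \textbf{return words} to that letter.

\begin{lem}\label{l:basic}\leavevmode
\begin{enumerate}
\item[(i)] $\sigma(\Om)=\Om\setminus C_2$ and $\sigma^{d-1}(\Om)=C_1$.
\item[(ii)] $\sigma^N(P_a)=P_{a+N}\cap\sigma^N(\Om)$ for $N\ge0$, and $P_a=\sigma^{a-1}(P_1)$ for $1\le a\le d$.
\item[(iii)] The sets $\sigma^N(\Om)$ decrease strictly, and $P_a\cap P_b=\{\omega\}$ for $a\ne b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cut $\omega=\sigma(\omega)$ into blocks $\sigma(a)$. The blocks start exactly at the letters other than $2$. So the compact set $\sigma(\Om)$ contains the shifts of $\omega$ lying in the open set $\Om\setminus C_2$, hence all of that set. The other inclusion is clear. The same argument applies to the blocks $\sigma^{d-1}(a)$, which start exactly at the letters $1$.

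(ii) Clearly $\sigma(P_a)\subset P_{a+1}$. Conversely, let $V\in\Om$ and $(a+1)\sigma(V)\in\Om$. Then $\sigma(aV)\in\Om$: it is the same word if $a\ne1$, and its only possible left extension if $a=1$. As $\sigma(aV)$ does not begin with $2$, (i) and injectivity give $aV\in\Om$. This is the case $N=1$, and the general case follows by iteration. If $a\ne d$, no word of $P_{a+1}$ begins with $2$, so $P_{a+1}=\sigma(P_a)$.

(iii) The first claim holds because $\sigma$ is injective and $C_2\ne\emptyset$. The fixed point $\omega$ lies in some $P_a$, hence in all of them by (ii). A word of $P_a\cap P_b$ cannot begin with $2$, so it lies in $\sigma(P_{a-1}\cap P_{b-1})$. By iteration it lies in $\sigma^{N+d-1}(\Om)=\sigma^N(C_1)$ for every $N$. It thus begins with every $\sigma^N(1)$, and equals $\omega$.
\end{proof}

We can now define the maps on which the whole paper rests. For $a\in A$ and $x\in F\cup\partial F$, put
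\begin{equation}\label{e:phi}
\phi_a(x)=\sigma^{a-1}\bigl(1^{-1}\sigma^{d-1}(x)\bigr).
\end{equation}
Since $P_1=1^{-1}C_1$, the lemma gives
\begin{equation}\label{e:ifs}
\phi_a(\Om)=P_a,\qquad \Om=\bigcup_{a\in A}\phi_a(\Om).
\end{equation}

\subsection{Addresses and prefixes of the fixed point}

An \textbf{address} is a finite sequence $\alpha=a_1\cdots a_k$ in $A$, and $\phi_\alpha=\phi_{a_1}\circ\dots\circ\phi_{a_k}$. We have $\phi_\alpha(x)=u_\alpha^{-1}\sigma^{N_\alpha}(x)$, where the \textbf{label} $u_\alpha\in A^*$ and the \textbf{level} $N_\alpha$ are given by
\begin{equation}\label{e:rec}
u_\varnothing=\epsilon,\quad N_\varnothing=0,\qquad
u_{\alpha a}=\sigma^{N_\alpha+a-1}(1)\,u_\alpha,\quad N_{\alpha a}=N_\alpha+a+d-2 .
\end{equation}
Note that $u_{\alpha a}$ ends in $bu_\alpha$, with $b=a+N_\alpha$.

\begin{prop}\label{p:cyl}
For every address $\alpha$,
\[
P_{u_\alpha}=\phi_\alpha(\Om),\qquad\text{that is,}\qquad C_{u_\alpha}=\sigma^{N_\alpha}(\Om).
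\]
In particular $u_\alpha$ is a prefix of $\omega$. Moreover $P_{u_{\alpha a}}=P_{bu_\alpha}$ for $b=a+N_\alpha$.
\end{prop}

\begin{proof}
The first assertion is trivial for $\varnothing$. If it holds for $\alpha$, then Lemma \ref{l:basic}(ii) and \eqref{e:ifs} give
\[
P_{bu_\alpha}=u_\alpha^{-1}(P_b\cap C_{u_\alpha})=u_\alpha^{-1}\sigma^{N_\alpha}(P_a)=\phi_{\alpha a}(\Om)\subset P_{u_{\alpha a}}\subset P_{bu_\alpha}.
\]
The first inclusion holds because $\sigma^{N_{\alpha a}}(\Om)\subset\Om$. So all these sets are equal.
\end{proof}

For $m\ge1$, let $E_m$ be the set of addresses $\alpha a$ with $|u_\alpha|<m\le|u_{\alpha a}|$.

\begin{prop}\label{p:trie}\leavevmode
\begin{enumerate}
\item[(i)] Sending $\gamma\in E_m$ to the suffix $w$ of length $m$ of $u_\gamma$ is a bijection onto the factors of length $m$, and $P_w=P_{u_\gamma}$.
\item[(ii)] The map $\alpha\mapsto u_\alpha$ is a bijection onto the prefixes of $\omega$. These have $d$ one-letter left extensions, and all other factors have one.
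\item[(iii)] The family $\mathscr P_m$ has $(d-1)m+1$ members, and any two share at most one point.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that neither of two factors $w,w'$ is a suffix of the other, and let $u$ be their longest common suffix. By Lemma \ref{l:basic}(iii), $P_w\cap P_{w'}\subset\{u^{-1}\omega\}$. On the other hand $P_w$ is infinite, since the infinite minimal system $\Om$ has no isolated point. Hence
\begin{equation}\label{e:suffix}
P_w\subset P_{w'}\quad\Longrightarrow\quad\text{one of $w,w'$ is a suffix of the other.}
\end{equation}

(i) Given $w$ of length $m$, take a longest label $u_\alpha$ that is a proper suffix of $w$. Then $w$ ends in $(a+N_\alpha)u_\alpha$ for some $a$, so $P_w\subset P_{u_{\alpha a}}$. By \eqref{e:suffix} and maximality, $w$ is a suffix of $u_{\alpha a}$. Thus $\alpha a\in E_m$ and $P_w=P_{u_{\alpha a}}$. For injectivity, note that no element of $E_m$ extends another. Two distinct elements therefore begin with $\beta a$ and $\beta a'$, where $a\ne a'$ and $|u_\beta|<m$. Their labels have different letters just before the suffix $u_\beta$.

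(ii) Injectivity follows from (i). Suppose that $w$ is not a label, so that it is a proper suffix of the label $u_\gamma$ given by (i). If $cw$ is a factor, then $P_{cw}\subset P_{u_\gamma}$, so $cw$ is a suffix of $u_\gamma$ by \eqref{e:suffix}. Hence $c$ is unique. A prefix of $\omega$ has all $d$ left extensions by Lemma \ref{l:basic}(iii), so it is a label.

(iii) By (ii), the number of factors grows by $d-1$ at each length. The rest was shown at the start.
\end{proof}

The count in (iii) is well known; see \cite{Jul}, and \cite{BMP} for a wider class of words.

Let $N(m)$ be the level of the prefix of $\omega$ of length $m$. The cylinder of that prefix is $\sigma^{N(m)}(\Om)$. By Lemma \ref{l:basic}(iii), \emph{$N(m)$ is therefore nondecreasing}. It increases exactly when the cylinder shrinks, that is, when the prefix of length $m-1$ has two right extensions. Its values are the sums of integers from $[d-1,2d-2]$, namely $0$ and all integers $\ge d-1$. Hence
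\begin{equation}\label{e:jump}
N(0)=0,\qquad N(1)=d-1,\qquad N(m)-N(m-1)\in\{0,1\}\quad(m\ge2).
\end{equation}
For $n\ge0$, define $m_n$ as the least $m$ with $N(m)\ge n+d-1$. Then
\begin{equation}\label{e:mn}
|u_\alpha|<m_n\iff N_\alpha<n+d-1 .
\end{equation}

\section{The tree substitution and its limit}\label{s:trees}

This section recalls the objects defined in \cite{Jul} and gives addresses to their edges.

\subsection{The finite trees}

Edges are oriented and carry colours $1,\dots,2d-2$. List the colours in the order
\[
2,\ 3,\ \dots,\ d,\ 1,\ d+1,\ \dots,\ 2d-2,
\]
and give them the \textbf{ranks} $0,\dots,2d-3$. The tree $T_0$ has a root with $d$ outgoing edges, of colours $1,\dots,d$. The \textbf{tree substitution} $\tau$ acts on all edges at once:
\begin{itemize}
\item an edge of positive rank is kept, and its rank drops by one;
\item an edge of rank $0$ from $x$ to $y$ is replaced by a star with a new centre and $d$ outgoing edges, of ranks $d-2,\dots,2d-3$. The first ends at $x$, the second at $y$, and the others at new leaves.
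\end{itemize}
Put $T_n=\tau^n(T_0)$. An edge of rank $r$ in $T_n$ has \textbf{index} $i=n+r$. It keeps this index until it is replaced, in passing from $T_i$ to $T_{i+1}$, by edges of indices $i+d-1,\dots,i+2d-2$.

Let $\eta>1$ satisfy $\eta^d=\eta+1$, and give an edge of index $i$ the length $\eta^{d-1-i}$. Since $\eta^{d-1-i}=\eta^{-i}+\eta^{-i-1}$, the tree $T_n$ is a metric subtree of $T_{n+1}$. The real tree $T_\tau$ is the completion of $\bigcup_nT_n$. (In \cite{Jul} the $T_n$ are drawn isometrically in a fixed complete tree, and $T_\tau$ is their Hausdorff limit, which is the same space.) Vertices have degree $1$ or $d$, so the ``simple arcs'' of \cite{Jul} are the edges.

Call the root $z_\varnothing$, and the edges of $T_0$, by increasing rank, $e_1,\dots,e_d$. When $e_\alpha$ is replaced, call the new centre $z_\alpha$ and the new edges, by increasing rank, $e_{\alpha1},\dots,e_{\alpha d}$. Thus $e_\alpha=e_{\alpha1}\cup e_{\alpha2}$. By induction,
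\begin{equation}\label{e:index}
e_{\alpha a}\text{ starts at }z_\alpha\text{ and has index }N_\alpha+a-1=N_{\alpha a}-(d-1).
\end{equation}
So $z_\alpha$ is a vertex of $T_n$ exactly when $N_\alpha<n+d-1$, and \eqref{e:mn} gives
\begin{equation}\label{e:edges}
\text{the edges of $T_n$ are the $e_\gamma$ with }\gamma\in E_{m_n}.
\end{equation}
Completing a real tree adds only terminal points, so the $z_\alpha$ are all the branch points of $T_\tau$.

The \textbf{tile} of an edge $[s,t]$ of $T_n$ is
\[
T_\tau(s,t)=\{x\in T_\tau: s\notin\,]x,t[\ \text{ and }\ t\notin\,]x,s[\,\}.
\]
It is a closed subtree, made of $s$, $t$ and the open set of points whose projection to $T_n$ lies in $]s,t[$. Hence the tiles of two edges of $T_n$ can meet only at a common vertex. Since $\tau$ never attaches anything at an existing vertex, the tile of $e_\alpha$ is the closure of the union of the edges $e_{\alpha\beta}$, over all addresses $\beta$.

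\subsection{The coding map}

Let an edge of index $i$ carry the element $\sigma^i(2)$ of $F$. (This is $\sigma^n(p_*(c))$ in the notation of \cite{Jul}, for an edge of colour $c$ in $T_n$.) For a branch point $z$ of $T_n$, let $f_0(z)$ be the product of these elements along the path from the root to $z$, with inverses for edges crossed backwards. It does not depend on $n$, because $\sigma^i(2)=\sigma^{i+d-1}(2)^{-1}\sigma^{i+d}(2)$.

The edge $e_{\alpha a1}$ runs from $z_{\alpha a}$ to $z_\alpha$ and carries $\sigma^{N_{\alpha a}}(2)=\sigma^{N_\alpha+a-1}(1)$. By \eqref{e:rec} and induction, $f_0(z_\alpha)=u_\alpha^{-1}$. Proposition \ref{p:trie}(ii) then shows that $f_0$ is a bijection from the branch points to the inverses of the prefixes of $\omega$.

\begin{defn}\label{d:fQ}
On the shifts of $\omega$, put $f_Q(u_\alpha^{-1}\omega)=z_\alpha$. For any other $V\in\Om$, put
\[
f_Q(V)=\lim_kf_Q(v_k^{-1}\omega),
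\]
where the $v_k$ are prefixes of $\omega$ with $V\in P_{v_k}$ and $|v_k|\to\infty$.
\end{defn}

Such sequences exist by \eqref{e:ifs} and Proposition \ref{p:cyl}. Jullian uses a particular one, $v_k=\sigma^k(p_k)\cdots\sigma(p_1)p_0$, read from the prefix-suffix expansion of $V$. (The $p_k$ are eventually empty only for shifts of $\omega$ \cite{CS}.) We shall see that the limit exists and is the same for every choice.

\section{Repelling tree and compact heart}\label{s:heart}

\subsection{The repelling tree and the map $Q$}

Give the letters the lengths $\ell(1)=1$ and $\ell(a)=\eta^{d+1-a}$ for $2\le a\le d$. For $g\in F$, let $\ell(g)$ be the total length of its reduced word. Then $\ell(\sigma^{-1}(a))=\eta\,\ell(a)$ for all $a\in A$.

The \textbf{repelling tree} $(T,\rho)$ of \cite{GJLL} is a real tree on which $F$ acts by isometries, minimally, with dense orbits and trivial arc stabilizers. It has a homothety $H$ of ratio $\eta$ with $H(gx)=\sigma^{-1}(g)H(x)$. By construction, the fixed point $p$ of $H$ satisfies
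\begin{equation}\label{e:metric}
\rho(p,g\cdot p)=\lim_k\eta^{-k}\ell(\sigma^{-k}(g)).
\end{equation}
Let $\overline T$ be its completion. The map $Q:\partial F\to\overline T\cup\partial T$ of \cite{LL} is $F$-equivariant and has the following property (see also \cite[\S2.5]{CHL}):
\begin{equation}\label{e:Q}
g_k\in F,\quad g_k\to V\in\partial F,\quad g_k\cdot p\to x\in\overline T\qquad\Longrightarrow\qquad Q(V)=x .
\end{equation}

Let $\sigma$ act on $\overline T$ as $H^{-1}$, so that $\sigma(g\cdot p)=\sigma(g)\cdot p$. Formula \eqref{e:phi} now makes sense on $\overline T$. There $\phi_\alpha$ is a similarity of ratio $\eta^{-N_\alpha}$, and $\phi_\alpha(g\cdot p)=\phi_\alpha(g)\cdot p$.

We apply Hutchinson's theorem \cite{Hut} to the contractions $\phi_1,\dots,\phi_d$ of the complete space $\overline T$. For each infinite sequence $a_1a_2\cdots$ and each $x$, the points $\phi_{a_1\cdots a_k}(x)$ converge to a point $\pi(a_1a_2\cdots)$ independent of $x$. The map $\pi$ is continuous, and its image is a compact set $K$, the \textbf{attractor}. For any nonempty compact $B$, the sets $\bigcup_{|\alpha|=k}\phi_\alpha(B)$ converge to $K$ in the Hausdorff distance.

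\subsection{The image of the subshift is the attractor}

\begin{prop}\label{p:Q}
For every address $\alpha$, we have $Q(P_{u_\alpha})=\phi_\alpha(K)$. In particular $Q(\Om)=K$.
\end{prop}

\begin{proof}
Say that $a_1a_2\cdots$ \emph{represents} $V$ if $V=\phi_{a_1\cdots a_k}(V_k)$ with $V_k\in\Om$ for every $k$. By \eqref{e:ifs}, each word of $P_{u_\alpha}=\phi_\alpha(\Om)$ is represented by a sequence beginning with $\alpha$. By compactness, each sequence represents some word. So it suffices to show that $Q(V)=\pi(a_1a_2\cdots)$ whenever $a_1a_2\cdots$ represents $V$.

Let $w$ be a prefix of some $W\in\Om$, with $|w|\ge4$. Since $22$ is not a factor, at least two letters of $w$ differ from $2$, and $|\sigma^{d-1}(w)|\ge|w|+2$. Hence $\phi_a(w)$ is a prefix of $\phi_a(W)$, longer than $w$.

Now let $w_k$ be the prefix of length $4$ of $V_k$. Then $g_k=\phi_{a_1\cdots a_k}(w_k)$ is a prefix of $V$ of length at least $k+4$, so $g_k\to V$. The $w_k$ take finitely many values, so $g_k\cdot p=\phi_{a_1\cdots a_k}(w_k\cdot p)$ tends to $\pi(a_1a_2\cdots)$. We conclude by \eqref{e:Q}.
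\end{proof}

\subsection{The limit of the tree substitution is the attractor}

The elements $\sigma^{a-1}(2)$, for $a=1,\dots,d$, are the letters $2,\dots,d,1$. Put
\[
B_a=[\,p,\ \sigma^{a-1}(2)\cdot p\,]=\sigma^{a-1}(B_1),\qquad B=\bigcup_{a\in A}B_a .
\]

\begin{lem}\label{l:star}
The arc $B_a$ has length $\eta^{d-a}$, and distinct arcs $B_a$ meet only at $p$.
\end{lem}

\begin{proof}
For $a\in A$, define the \emph{gates} $\theta(a)=a$ and $\theta(a^{-1})=a+1$, modulo $d$. Call a word \emph{legal} if $\theta(x^{-1})\ne\theta(y)$ for all consecutive letters $xy$. Legal words are reduced.

For $x\in A^{\pm1}$, the word $\sigma^{-1}(x)$ is legal and its first letter has gate $\theta(x)-1$. This is immediate for $x\ne2^{\pm1}$, and is read off from $d^{-1}1$ and $1^{-1}d$ otherwise. Applied letter by letter, $\sigma^{-1}$ thus takes legal words to legal words and multiplies $\ell$ by $\eta$. By \eqref{e:metric}, $\rho(p,g\cdot p)=\ell(g)$ for legal $g$.

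Single letters are legal, which gives the lengths. For distinct $a,b\in A$, the word $a^{-1}b$ is legal, so $\rho(a\cdot p,b\cdot p)=\ell(a)+\ell(b)$. This gives the second claim.
\end{proof}

\begin{prop}\label{p:xi}
There is an isometric bijection $\xi:T_\tau\to K$ which sends $z_\alpha$ to $u_\alpha^{-1}\cdot p$ and the tile of $e_\alpha$ onto $\phi_\alpha(K)$.
\end{prop}

\begin{proof}
We have $\phi_1(2)=\epsilon$ and $\phi_1(3)=2$. So the arcs $\phi_1(B_1)$ and $\phi_1(B_2)$ run from $\phi_1(p)$ to the two ends $p$ and $2\cdot p$ of $B_1$. By Lemma \ref{l:star} they meet only at $\phi_1(p)$, so their union is $B_1$. Applying $\sigma^{a-1}$, we get
\begin{equation}\label{e:split}
B_a=\phi_a(B_1)\cup\phi_a(B_2),
\end{equation}
with $\phi_a(B_1)$ ending at $p$ and $\phi_a(B_2)$ at the other end of $B_a$. This is exactly the way $\tau$ subdivides an edge.

By \eqref{e:index}, both $e_{\alpha a}$ and $\phi_\alpha(B_a)$ have length $\eta^{d-a-N_\alpha}$. Let $\xi$ map the first isometrically onto the second, with $\xi(z_\alpha)=\phi_\alpha(p)=u_\alpha^{-1}\cdot p$. By \eqref{e:split}, the definitions on an edge and on its two parts agree. So $\xi$ is well defined on $\bigcup_nT_n$.

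On $T_n$, the map $\xi$ is isometric on each edge. It is also isometric near each branch point $z_\alpha$, since it sends the star $\bigcup_ae_{\alpha a}$ onto the star $\phi_\alpha(B)$. It therefore takes arcs to local geodesics, and in a real tree these are geodesics. Hence $\xi$ preserves distances.

Its image is $\bigcup_\beta\phi_\beta(B)$. By \eqref{e:split} the sets $\bigcup_{|\beta|=k}\phi_\beta(B)$ increase with $k$, and they converge to $K$. So the image is a dense subset of $K$, and $\xi$ extends to an isometry from $T_\tau$ onto $K$. Finally, the edges $e_{\alpha\beta}$ cover $\phi_\alpha\bigl(\bigcup_\beta\phi_\beta(B)\bigr)$ under $\xi$, and the closure of this set is $\phi_\alpha(K)$.
\end{proof}

\begin{thm}\label{t:main}
The map $f_Q$ is well defined and satisfies $\xi\circ f_Q=Q$ on $\Om$. Thus $f_Q$ is onto, and $f_Q(V)\mapsto Q(V)$ is an isometric bijection from $T_\tau$ to $Q(\Om)$.
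\end{thm}

\begin{proof}
We have $\sigma^k(1)\to\omega$ and $\sigma^k(1)\cdot p=\sigma^k(1\cdot p)\to p$, so $Q(\omega)=p$ by \eqref{e:Q}. By equivariance, $Q(u_\alpha^{-1}\omega)=u_\alpha^{-1}\cdot p=\xi(z_\alpha)$. So $\xi\circ f_Q=Q$ on the shifts of $\omega$.

Let $V$ and $v_k$ be as in Definition \ref{d:fQ}. Both $V$ and $v_k^{-1}\omega$ lie in $P_{v_k}$. By Proposition \ref{p:Q}, the set $Q(P_{v_k})$ has diameter $\eta^{-N(|v_k|)}\diam K$, which tends to $0$. Hence $f_Q(v_k^{-1}\omega)\to\xi^{-1}(Q(V))$. The last assertion follows from $\xi(T_\tau)=K=Q(\Om)$.
\end{proof}

The map $f_Q$ is continuous, since the closed sets $P_{u_\alpha}$ with $|\alpha|=k$ form a finite cover of $\Om$ and their images have diameters tending to $0$ with $k$.

\section{Cylinders and partial isometries}\label{s:cyl}

From now on we identify $T_\tau$ with $K$, and $f_Q$ with the restriction of $Q$ to $\Om$.

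\subsection{Partitions determined by the finite trees}

\begin{thm}\label{t:part}
The tree $T_n$ determines $\mathscr P_{m_n}$ and no other $\mathscr P_m$. For $n\ge1$, the integer $m_n-1$ is the largest length of $f_0(z)$ over the branch points $z$ created at step $n$. With $m_n=1$ for $n\le0$, we have
\[
m_n=|\sigma^{n-1}(1)|+m_{n-d+1}\qquad(n\ge1).
\]
\end{thm}

\begin{proof}
The addresses $\gamma\in E_{m_n}$ index both the edges $e_\gamma$ of $T_n$, by \eqref{e:edges}, and the members $P_{u_\gamma}$ of $\mathscr P_{m_n}$, by Proposition \ref{p:trie}. By Propositions \ref{p:Q} and \ref{p:xi}, $f_Q(P_{u_\gamma})$ is the tile of $e_\gamma$. The other $\mathscr P_m$ have different cardinalities.

The branch points created at step $n\ge1$ are those of level $n+d-2$. By \eqref{e:mn}, their longest label has length $m_n-1$. By \eqref{e:rec}, their labels are the words $\sigma^{n-1}(1)u_\alpha$ with $n-d\le N_\alpha\le n-1$. The longest such $u_\alpha$ is empty if $n<d$. Otherwise it has level $n-1$, and so length $m_{n-d+1}-1$.
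\end{proof}

For instance, $d=3$ gives $m_n=1,2,3,5,7,11,\dots$

\begin{thm}\label{t:det}
The tree $T_0$ determines $\mathscr P_1$, and $\#(\mathscr P_1/{\sim})=d$. For $m\ge2$, the following are equivalent:
\begin{enumerate}
\item[(a)] some $T_n$ determines $\mathscr P_m$;
\item[(b)] $\#(\mathscr P_m/{\sim})=2d-2$;
\item[(c)] some factor of length $m-1$ is bispecial, that is, has two extensions on each side.
\end{enumerate}
When they fail, $\#(\mathscr P_m/{\sim})=2d-1$.
\end{thm}

\begin{proof}
By Proposition \ref{p:trie}(iii), the sets $S^{-|w|}(P_w)$ and $C_w$ differ by a finite set. As $\mu$ has no atom,
\[
\mu(P_{u_\gamma})=\mu(C_{u_\gamma})=\mu(\sigma^{N_\gamma}(\Om)).
\]
The sets $\sigma^{N_\gamma}(\Om)$ are open and closed, they decrease strictly with the level, and $\mu$ has full support. So $\#(\mathscr P_m/{\sim})$ is the number of levels occurring in $E_m$.

We claim that these levels are the integers from $N(m)$ to $N(m-1)+2d-2$. Both bounds follow from \eqref{e:rec} and the monotonicity of $N(\cdot)$. The value $N(m)$ is attained by the address of the prefix of length $m$. The top $d$ values are attained by the addresses $\alpha a$ with $|u_\alpha|=m-1$. Any remaining value $L$ satisfies $N(m)<L<N(m-1)+d-1$, and is the level of some address $\alpha a$. Then $N_{\alpha a}>N(m)$ and $N_\alpha<N(m-1)$, so $\alpha a\in E_m$ by monotonicity. This proves the claim, and
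\[
\#(\mathscr P_m/{\sim})=2d-1-\bigl(N(m)-N(m-1)\bigr).
\]
Now use \eqref{e:jump}. For $m=1$ the count is $d$. For $m\ge2$ it is $2d-2$ if $N(m)>N(m-1)$, and $2d-1$ otherwise. The inequality holds exactly when $m=m_n$ for some $n\ge1$, which is (a). It also holds exactly when the prefix of length $m-1$ has two right extensions, which is (c) by Proposition \ref{p:trie}(ii).
\end{proof}

\subsection{Measurable conjugacy}

By equivariance, the isometry $a^{-1}$ restricts to a bijection $\varphi_a:f_Q(C_a)\to f_Q(P_a)$, and $f_Q\circ S=\varphi_a\circ f_Q$ on $C_a$. Let $\lambda>1$ satisfy $\lambda^d=\lambda^{d-1}+1$, and put $\delta=\log\lambda/\log\eta$. This is the dimension found in \cite{Cou}.

\begin{thm}\label{t:conj}
The Hausdorff measure $\mathcal H^\delta(T_\tau)$ is positive and finite. On the complement $T_\tau^*$ of a countable set, the $\varphi_a$ combine into a bijection $\varphi$. The map $f_Q$ is a measurable conjugacy from $(\Om,S,\mu)$ to $(T_\tau^*,\varphi)$ with the normalized measure $\mathcal H^\delta$.
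\end{thm}

\begin{proof}
\emph{Only countably many points have several preimages.} Let $x=f_Q(V)=f_Q(V')$ with $V\ne V'$, and suppose that $x$ is not a vertex of any $T_n$. Choose a left-infinite word $U$ such that $V\in P_w$ for all suffixes $w$ of $U$. For each $n$, only one tile of $T_n$ contains $x$. So $V'$ also lies in all these $P_w$, by Theorem \ref{t:part}. If $v$ is the longest common prefix of $V$ and $V'$, every suffix of $Uv$ then has two right extensions.

By Proposition \ref{p:trie}(iii), at most $d-1$ factors of each length have two right extensions. This leaves at most $d-1$ possibilities for $Uv$, and countably many for $U$. Since the tiles shrink, $U$ determines $x$.

\emph{The measure is positive and finite.} The weights $\lambda^{-(a+d-2)}$, $a\in A$, sum to $1$. Let $\nu$ be the image under $\pi$ of the corresponding Bernoulli measure. Each infinite sequence has exactly one prefix in $E_{m_n}$, so $\sum_{\gamma\in E_{m_n}}\lambda^{-N_\gamma}=1$. The tile of $e_\gamma$ has diameter $\eta^{-N_\gamma}\diam K$, and therefore $\mathcal H^\delta(K)\le(\diam K)^\delta$.

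Edges of $T_n$ have length at least $\eta^{2-d-n}$. A set $Z$ of smaller diameter meets only tiles of pairwise adjacent edges, so at most $d$ tiles. Hence $\nu(Z)\le d\lambda^{-n}=d\eta^{-n\delta}$. Thus $\nu(Z)\le c(\diam Z)^\delta$ for a constant $c$ and all small Borel sets $Z$, and $\mathcal H^\delta(K)\ge1/c$.

\emph{The conjugacy.} Remove from $K$ the $F$-orbits of $p$ and of the points with several preimages. Call the rest $T_\tau^*$, and put $\Omega^*=f_Q^{-1}(T_\tau^*)$. Since $f_Q$ is continuous and closed, it is a homeomorphism from $\Omega^*$ to $T_\tau^*$. We have $S^{-1}(\Omega^*)=\Omega^*$ and $\omega\notin\Omega^*$, so $S$ is a bijection of $\Omega^*$ by Lemma \ref{l:basic}(iii).

The bijection $\varphi=f_Q\circ S\circ f_Q^{-1}$ agrees with the isometry $\varphi_a$ on $f_Q(C_a)\cap T_\tau^*$, so it preserves $\mathcal H^\delta$. The pull-back of the normalized measure is then an $S$-invariant probability measure on $\Om$. By unique ergodicity it is $\mu$.
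\end{proof}

Two distinct domains $f_Q(C_a)$ are subtrees with countable intersection, so they share at most one point.

\section{Generalization}

Two features of the family make the proof short. First, a cylinder of the subshift is the image of the whole subshift under a power of $\sigma$ (Lemma \ref{l:basic}). This is why one self-similar set suffices. Second, the positive letters lie in distinct gates of $\sigma^{-1}$ (Lemma \ref{l:star}). This is why one star controls every branch point.

Neither feature is to be expected of an arbitrary invertible substitution. For instance, the inverse of the Tribonacci substitution is not a train track map on the standard rose. We claim nothing beyond Jullian's family, and refer to \cite{CM} for the general parageometric case.

\end{document}
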